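\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[breaklinks=true]{hyperref}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gldim}{gldim}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lpsi}{\leq_{\Psi}}

\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Koszul algebras from faces of polytopes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

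\begin{abstract}
Let $V$ be a finite-dimensional module for a complex semisimple Lie
algebra $\g$. To each proper face of the weight polytope of $V$, Chari,
Khare and Ridenour attached a family of algebras of $\g$-invariants. They
proved that these algebras are Koszul and found a sharp bound for their
global dimension. We give a short proof of this theorem. The face
determines an exact functor which respects tensor products and sends
$\Sym V$ to the algebra in question. Every assertion of the theorem can
be read off from the image of the Koszul complex of $\Sym V$.
\end{abstract}
\maketitle

\section*{Introduction}

This note concerns a family of graded algebras which arose in the
representation theory of truncated current algebras. They depend on a
semisimple Lie algebra $\g$, a finite-dimensional $\g$-module $V$, the
set $\Psi$ of weights on a proper face of the weight polytope of $V$, and
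a set $F$ of dominant weights. When $\g$ is simple, $V=\g$ and $\Psi$
consists of positive roots, Chari and Greenstein \cite{CG} proved that
four natural choices of $F$ give Koszul algebras of global dimension at
most $|\Psi|$. Greenstein \cite[\S1.3]{Gr} remarked that their argument
gives Koszulity for every interval-closed $F$. The theorem for arbitrary
$\g$, $V$ and $\Psi$ is the main result of Chari, Khare and Ridenour
\cite{CKR}.

The proof in \cite{CKR} follows the plan of \cite{CG}, and we know of no
other in this generality. It constructs projective objects in a category
of graded $\g\ltimes V$-modules and in its finite truncations, compares
the extension groups in these categories, and realizes the
finite-dimensional algebras of the family as endomorphism algebras of
projective generators. Their Koszulity is deduced from the numerical
criterion of \cite{BGS}. The infinite-dimensional algebras need a further
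argument, which is adapted from \cite{CG} and given in outline. Koszul
duality for the ambient categories was later developed in \cite{GM}.

Our proof uses none of these steps. The formula which defines the algebra
in terms of $\Sym V$ makes sense with any graded $\g$-module in place of
$\Sym V$, and it gives an exact functor $\Phi$. Because $\Psi$ comes from
a face, $\Phi$ respects the tensor products which occur in the two-sided
Koszul complex of $\Sym V$. The image of that complex then supplies an
explicit projective resolution of every module, as in the usual proof of
Hilbert's syzygy theorem. It makes no difference whether $F$ is finite.
We need only textbook facts on finite-dimensional $\g$-modules and the
exactness of the Koszul complex of a regular sequence.

The ingredients have precedents. For a finite group, the untruncated
analogue of $\Phi$ is a known monoidal functor in the McKay
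correspondence; see Liu \cite[Lemma 4.2]{L}, who follows Ginzburg
\cite{Gi}, and see \cite{BFIL} for the resulting Koszul algebras. For
tensor powers of the adjoint representation, the compatibility of $\Phi$
with tensor products amounts to the path algebra description in
\cite[Proposition 1.5]{Gr}. The use of a supporting functional comes from
\cite[Lemma 2.3]{CG}, and the weight which shows that the bound is sharp
is the one in \cite[Lemma 5.4]{CKR}. In commutative algebra, the passage
of Koszulity to faces is familiar from \cite{OHH}. What we add is the
observation that the truncated functor is still monoidal on a class of
modules containing the Koszul complex, and that this one fact yields the
whole theorem.

Section 1 defines the algebras and states the theorem. Section 2
constructs $\Phi$, and Section 3 applies it to the Koszul complex.

\section{The Main Result}

Vector spaces and unadorned tensor products are over $\C$, and
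$\Z_+=\{0,1,2,\dots\}$. The component of degree $k$ of a graded space $X$
is written $X[k]$.

\subsection{}\label{notation}

Let $\g=\n^-\oplus\h\oplus\n^+$ be a complex semisimple Lie algebra with
a triangular decomposition. Let $P^+$ be the set of dominant integral
weights and $V(\mu)$ the simple module of highest weight $\mu\in P^+$.
For a finite-dimensional $\g$-module $X$, we write $X_\beta$ for its
weight spaces and $\wt(X)$ for its set of weights.

Fix a finite-dimensional $\g$-module $V$ with $\wt(V)\neq\{0\}$. Its
weight polytope is the convex hull of $\wt(V)$. Let $\Psi$ be the set of
weights of $V$ on a nonempty proper face of this polytope, and put
$$N_\Psi=\sum_{\beta\in\Psi}\dim V_\beta .$$
For $\mu,\nu\in P^+$, write $\mu\lpsi\nu$ if $\nu-\mu\in\Z_+\Psi$. In
that case $d_\Psi(\mu,\nu)$ denotes the least $k$ such that $\nu-\mu$ is
a sum of $k$ elements of $\Psi$, repetitions being allowed. Set
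$$(\lpsi\nu)=\{\xi\in P^+:\xi\lpsi\nu\},\qquad
(\mu\lpsi)=\{\xi\in P^+:\mu\lpsi\xi\},$$
and let $[\mu,\nu]_\Psi$ be the intersection of these two sets. We call
$F\subset P^+$ {\it interval-closed} if $[\mu,\nu]_\Psi\subset F$ for all
$\mu,\nu\in F$.

\subsection{}\label{algebras}

Let $A=\Sym V$, with its usual grading and with multiplication
$m:A\otimes A\to A$. The algebra attached in \cite{CKR} to a subset $F$
of $P^+$ is the algebra of $\g$-invariants in
$$\A_\Psi(F)=\bigoplus_{\mu,\nu\in F,\ \mu\lpsi\nu}
A[d_\Psi(\mu,\nu)]\otimes V(\nu)^*\otimes V(\mu),$$
where $(a\otimes f\otimes v)(b\otimes g\otimes w)=g(v)\,ab\otimes
f\otimes w$ and the grading comes from $A$. (This space is closed under
the product by Lemma \ref{face}(i) below.) If we view
$a\otimes f\otimes v$ as the map $u\mapsto f(u)\,a\otimes v$, then
\begin{equation}\label{defB}
\A_\Psi(F)^\g=\bigoplus_{\mu,\nu\in F,\ \mu\lpsi\nu}
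\Hom_\g\bigl(V(\nu),\,A[d_\Psi(\mu,\nu)]\otimes V(\mu)\bigr).
\end{equation}
The product of $\varphi:V(\nu)\to A\otimes V(\xi)$ and
$\psi:V(\xi')\to A\otimes V(\mu)$ is zero if $\xi\ne\xi'$, and otherwise
it is
\begin{equation}\label{product}
\varphi\psi=(m\otimes\id)\circ(\id_A\otimes\psi)\circ\varphi .
\end{equation}
The orthogonal idempotents $1_\mu=\id_{V(\mu)}$, $\mu\in F$, form a basis
of the degree zero part. We abbreviate $\A_\Psi(P^+)^\g$ to
$\A_\Psi^\g$.

The algebra $B=\A_\Psi(F)^\g$ has no identity element when $F$ is
infinite. As usual, a left $B$-module $M$ is required to satisfy
$M=\bigoplus_{\mu\in F}1_\mu M$, and similarly on the right. The global
dimension $\gldim B$ is the supremum of the projective dimensions of all
left modules. Following \cite{BGS}, we say that $B$ is {\it Koszul} if
the left module $B[0]=B/\bigoplus_{k>0}B[k]$ has a graded projective
resolution whose $j$th term is generated in degree $j$ for every $j$.

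\subsection{}\label{main}

We shall prove \cite[Theorem 1.6]{CKR} in the following form.

\begin{thm}
For every interval-closed $F\subset P^+$, the algebra $\A_\Psi(F)^\g$ is
Koszul and has global dimension at most $N_\Psi$. There is a pair
$\mu\lpsi\nu$ in $P^+$ such that the global dimension equals $N_\Psi$ for
every interval-closed $F$ containing $\mu$ and $\nu$.
\end{thm}

For any $\mu\lpsi\nu$, the sets $P^+$, $(\lpsi\nu)$, $(\mu\lpsi)$ and
$[\mu,\nu]_\Psi$ are interval-closed and contain $\mu$ and $\nu$. Both
assertions therefore apply to the four algebras $\A_\Psi^\g$,
$\A_\Psi(\lpsi\nu)^\g$, $\A_\Psi(\mu\lpsi)^\g$ and
$\A_\Psi([\mu,\nu]_\Psi)^\g$ considered in \cite{CKR}.

\section{The Functor $\Phi$}

After two known lemmas on weights, whose proofs we include, we define
$\Phi$ and show that it respects tensor products. Fix an interval-closed
set $F$ and put
$$B=\A_\Psi(F)^\g,\qquad S=B[0]=\bigoplus_{\mu\in F}\C1_\mu .$$

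\subsection{}\label{face}

The hypothesis on $\Psi$ enters only through the first lemma.

\begin{lem}
Let $\mu\lpsi\nu$.
\begin{enumerate}
\item[(i)] Every expression of $\nu-\mu$ as a sum of elements of $\Psi$
has exactly $d_\Psi(\mu,\nu)$ terms. In particular,
$d_\Psi(\mu,\nu)=d_\Psi(\mu,\xi)+d_\Psi(\xi,\nu)$ for
$\xi\in[\mu,\nu]_\Psi$.
\item[(ii)] If $\nu-\mu$ is written as a sum of $d_\Psi(\mu,\nu)$
elements of $\wt(V)$, then all of them lie in $\Psi$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a real linear functional $\ell$ whose maximum on $\wt(V)$ is
attained exactly on $\Psi$. It is not constant on $\wt(V)$, since the
face is proper. Also $\sum_\beta(\dim V_\beta)\beta=0$, since
$\g=[\g,\g]$ acts on $V$ by traceless operators. The maximum is therefore
positive, and we rescale it to $1$. Thus the value of $\ell$ on a sum of
$k$ weights of $V$ is at most $k$, with equality exactly when all of them
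lie in $\Psi$. This gives $d_\Psi(\mu,\nu)=\ell(\nu-\mu)$ and both
assertions.
\end{proof}

\subsection{}\label{mult}

The second lemma is classical (cf.~\cite{PRV}).

\begin{lem}
For a finite-dimensional $\g$-module $X$ and $\mu,\nu\in P^+$,
$$\dim\Hom_\g(V(\nu),X\otimes V(\mu))\le\dim X_{\nu-\mu},$$
with equality if $\mu+\wt(X)\subset P^+$.
\end{lem}

\begin{proof}
An $\n^+$-invariant vector of weight $\nu$ in
$X\otimes V(\mu)=\Hom_\C(V(\mu)^*,X)$ is a map of $\n^+$-modules. It is
determined by its value on a lowest weight vector of $V(\mu)^*$, and this
value lies in $X_{\nu-\mu}$. This proves the inequality. If
$\mu+\wt(X)\subset P^+$, multiply Weyl's formula for $\ch V(\mu)$ by
$\ch X$. Since $\ch X$ is invariant under the Weyl group, the result is
$\ch(X\otimes V(\mu))=\sum_{\beta\in\wt(X)}(\dim X_\beta)\ch
V(\mu+\beta)$.
\end{proof}

\subsection{}\label{functor}

Call a $\Z_+$-graded $\g$-module $X$ {\it admissible} if, for each $k$,
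the module $X[k]$ is finite-dimensional and each of its weights is a sum
of $k$ elements of $\wt(V)$. Examples are $A$, and $\wedge^jV$ placed in
degree $j$. A tensor product of admissible modules is admissible. In
imitation of \eqref{defB}, we set
$$\Phi(X)=\bigoplus_{\mu,\nu\in F,\ \mu\lpsi\nu}
\Hom_\g\bigl(V(\nu),\,X[d_\Psi(\mu,\nu)]\otimes V(\mu)\bigr).$$
This is a graded $S$-bimodule, in which the displayed summand is
$1_\nu\Phi(X)1_\mu$ and has degree $d_\Psi(\mu,\nu)$. A degree-preserving
map of $\g$-modules $s:X\to X'$ induces the map
$\Phi(s):\varphi\mapsto(s\otimes\id)\circ\varphi$. The functor $\Phi$ is
exact, by complete reducibility.

For $\varphi\in1_\nu\Phi(X)1_\xi$ and $\psi\in1_\xi\Phi(Y)1_\mu$, define
$$\varphi*\psi=(\id_X\otimes\psi)\circ\varphi .$$
By Lemma \ref{face}(i), this lies in $1_\nu\Phi(X\otimes Y)1_\mu$. The
operation $*$ is associative, being given by composition of maps, and it
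is natural:
\begin{equation}\label{natural}
\Phi(s\otimes t)(\varphi*\psi)=\Phi(s)(\varphi)*\Phi(t)(\psi).
\end{equation}
In this notation, \eqref{defB} and \eqref{product} say that $B=\Phi(A)$,
with product $\varphi\psi=\Phi(m)(\varphi*\psi)$.

\subsection{}\label{tensor}

The theorem rests on the next statement.

\begin{prop}
For admissible $X$ and $Y$, the operation $*$ induces an isomorphism of
graded $S$-bimodules
$$\Phi(X)\otimes_S\Phi(Y)\cong\Phi(X\otimes Y).$$
\end{prop}

\begin{proof}
We compare the components $1_\nu(-)1_\mu$ of the two sides. Both vanish
unless $\mu\lpsi\nu$, so assume this and put $k=d_\Psi(\mu,\nu)$. Take
the isotypic decomposition
$$Y[q]\otimes V(\mu)\cong\bigoplus_{\xi\in P^+}
V(\xi)\otimes\Hom_\g(V(\xi),Y[q]\otimes V(\mu)),$$
apply $\Hom_\g(V(\nu),X[p]\otimes-)$, and sum over $p+q=k$. We find that
$\varphi\otimes\psi\mapsto(\id\otimes\psi)\circ\varphi$ is an isomorphism
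from
\begin{equation}\label{sum}
\bigoplus_{p+q=k}\ \bigoplus_{\xi\in P^+}
\Hom_\g(V(\nu),X[p]\otimes V(\xi))\otimes
\Hom_\g(V(\xi),Y[q]\otimes V(\mu))
\end{equation}
onto $1_\nu\Phi(X\otimes Y)1_\mu$.

Consider a nonzero summand of \eqref{sum}. By Lemma \ref{mult} and
admissibility, $\nu-\xi$ is a sum of $p$ weights of $V$ and $\xi-\mu$ is
a sum of $q$ weights of $V$. These $k$ weights add up to $\nu-\mu$, so
they all lie in $\Psi$ by Lemma \ref{face}(ii). Using Lemma
\ref{face}(i), we get
$$\xi\in[\mu,\nu]_\Psi\subset F,\qquad p=d_\Psi(\xi,\nu),\qquad
q=d_\Psi(\mu,\xi).$$
Conversely, for each $\xi\in[\mu,\nu]_\Psi$ these values of $p$ and $q$
add up to $k$. Hence \eqref{sum} is equal to
$\bigoplus_{\xi\in F}1_\nu\Phi(X)1_\xi\otimes1_\xi\Phi(Y)1_\mu
=1_\nu\bigl(\Phi(X)\otimes_S\Phi(Y)\bigr)1_\mu$.
\end{proof}

\section{Koszul Complexes and Global Dimension}

We now transport the Koszul complex from $A$ to $B$ and deduce Theorem
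\ref{main}.

\subsection{}\label{resolution}

Let $K_j=A\otimes\wedge^jV\otimes A$, and define
$\partial:K_j\to K_{j-1}$ by
$$\partial(a\otimes v_1\wedge\dots\wedge v_j\otimes a')
=\sum_{i=1}^j(-1)^{i-1}\bigl(av_i\otimes w_i\otimes a'
-a\otimes w_i\otimes v_ia'\bigr),$$
where $w_i$ is $v_1\wedge\dots\wedge v_j$ with $v_i$ omitted. If
$\{x_r\}$ is a basis of $V$, this is the Koszul complex of the regular
sequence $\{x_r\otimes1-1\otimes x_r\}$ in the polynomial ring
$A\otimes A$. Such a complex resolves the quotient of the ring by the
sequence \cite[Corollary 4.5.5]{W}. Thus
\begin{equation}\label{koszul}
\cdots\xrightarrow{\ \partial\ }K_1\xrightarrow{\ \partial\ }K_0
\xrightarrow{\ m\ }A\longrightarrow0
\end{equation}
is an exact sequence of $A$-bimodules. Its terms are admissible, and its
maps preserve degrees and commute with $\g$.

Set $E_j=\Phi(\wedge^jV)$. This $S$-bimodule is concentrated in degree
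$j$; explicitly, for $\mu,\nu\in F$,
\begin{equation}\label{Ej}
1_\nu E_j1_\mu=\begin{cases}
\Hom_\g(V(\nu),\wedge^jV\otimes V(\mu))
&\text{if $\mu\lpsi\nu$ and $d_\Psi(\mu,\nu)=j$,}\\
0&\text{otherwise.}\end{cases}
\end{equation}

\begin{prop}
There is an exact sequence of graded $B$-bimodules
\begin{equation}\label{bimodule}
0\to B\otimes_SE_{N_\Psi}\otimes_SB\to\cdots\to
B\otimes_SE_1\otimes_SB\to B\otimes_SE_0\otimes_SB\to B\to0 .
\end{equation}
\end{prop}

\begin{proof}
Apply the exact functor $\Phi$ to \eqref{koszul}. Proposition
\ref{tensor} identifies $B\otimes_SE_j\otimes_SB$ with $\Phi(K_j)$, by
means of $b'\otimes e\otimes b''\mapsto b'*e*b''$.

Let $\sigma:A\otimes X\to X$ be the left action of $A$ on a term $X$ of
\eqref{koszul}; it multiplies the first two tensor factors. By
\eqref{natural} and the associativity of $*$, left multiplication by
$b\in B$ on the corresponding term of \eqref{bimodule} is
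$x\mapsto\Phi(\sigma)(b*x)$. The maps in \eqref{koszul} commute with
$\sigma$, so their images under $\Phi$ are left $B$-linear, again by
\eqref{natural}. In the same way they are right $B$-linear.

It remains to see that $E_j=0$ for $j>N_\Psi$. Suppose that
$1_\nu E_j1_\mu\ne0$. By \eqref{Ej} and Lemma \ref{mult}, we have
$j=d_\Psi(\mu,\nu)$ and $\nu-\mu\in\wt(\wedge^jV)$. So $\nu-\mu$ is the
sum of the weights of $j$ distinct members of a weight basis of $V$. By
Lemma \ref{face}(ii) these weights lie in $\Psi$. Only $N_\Psi$ members
of the basis have weight in $\Psi$, and hence $j\le N_\Psi$.
\end{proof}

\begin{cor}
Every left $B$-module $M$ has a projective resolution
\begin{equation}\label{module}
0\to B\otimes_SE_{N_\Psi}\otimes_SM\to\cdots\to
B\otimes_SE_0\otimes_SM\to M\to0,
\end{equation}
which is graded if $M$ is.
\end{cor}

\begin{proof}
Every $S$-module is projective, so a left or right $B$-module induced
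from $S$ is projective. In particular \eqref{bimodule} is a bounded exact
complex of projective right $B$-modules. It therefore splits as a complex
of right modules, and it stays exact when we apply $-\otimes_BM$. The
result is \eqref{module}, and each $B\otimes_SE_j\otimes_SM$ is induced
from $S$.
\end{proof}

\subsection{}

The theorem follows by making two choices of $M$.

\begin{proof}[Proof of Theorem \ref{main}]
Corollary \ref{resolution} shows that $\gldim B\le N_\Psi$. For $M=B[0]$,
the $j$th term of \eqref{module} is $B\otimes_SE_j$, which is generated
in degree $j$. Hence $B$ is Koszul.

For $\mu\in F$, let $S_\mu=\C1_\mu$ be the corresponding simple summand
of the module $B[0]$. Applying $\Hom_B(-,S_\nu)$ to the resolution of
$M=S_\mu$ gives a complex with terms $(1_\nu E_j1_\mu)^*$. By \eqref{Ej}
at most one of these is nonzero, so
\begin{equation}\label{ext}
\Ext^j_B(S_\mu,S_\nu)\cong(1_\nu E_j1_\mu)^* .
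\end{equation}
Put $N=N_\Psi$ and $\lambda=\sum_{\beta\in\Psi}(\dim V_\beta)\beta$. Then
$\lambda$ is a weight of $\wedge^NV$, namely that of the top exterior
power of $\bigoplus_{\beta\in\Psi}V_\beta$. Choose $\mu\in P^+$ with
$\mu+\wt(\wedge^NV)\subset P^+$; a large multiple of the sum of the
fundamental weights will do. Let $\nu=\mu+\lambda\in P^+$. Then
$\mu\lpsi\nu$, and $d_\Psi(\mu,\nu)=N$ by Lemma \ref{face}(i). If $F$
contains $\mu$ and $\nu$, then \eqref{ext}, \eqref{Ej} and Lemma
\ref{mult} give
$$\dim\Ext^N_B(S_\mu,S_\nu)=\dim(\wedge^NV)_\lambda\ne0,$$
and so $\gldim B=N$.
\end{proof}

Since \eqref{bimodule} is two-sided and graded, the same proof applies to
right modules and to the global dimension of the category of graded
modules.

\subsection{}

We close with two comments, which are not needed for the proof.

\begin{rem}
As in \cite[Lemma 1.5]{CKR}, the set $\Psi$ consists of {\it all} the
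weights on a face. The statement of \cite[Theorem 1.6]{CKR} speaks of a
subset lying on a face, and it must be read in the same way, since it
fails for arbitrary subsets. For example, let $\g=\mathfrak{sl}_3$,
$V=\Sym^2\C^3$ and $\Psi=\{\beta\}$, where $\beta$ is the midpoint of an
edge of the weight triangle. Then $\dim V_\beta=1$ and
$\dim(\Sym^2V)_{2\beta}=2$. Take $F=\{\mu,\mu+\beta,\mu+2\beta\}$ with
$\mu$ far from the walls of the dominant chamber. Lemma \ref{mult} gives
$\dim B[2]=2$, whereas $\dim(B[1]\cdot B[1])\le1$. So $B$ is not
generated in degrees $0$ and $1$, and it is not Koszul.
\end{rem}

\begin{rem}
The quadratic presentation of $B$ is also a consequence of Proposition
\ref{tensor}. The functor $\Phi$ sends the tensor algebra $T(V)$ to the
tensor algebra $T_S(E_1)$. Applying it to the exact sequence
$T(V)\otimes\wedge^2V\otimes T(V)\to T(V)\to A\to0$ gives
$B\cong T_S(E_1)/(E_2)$.
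\end{rem}

\end{document}
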